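\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\HT}{\mathcal{H}_{\mathcal{T}}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
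\DeclareMathOperator{\sym}{sym}

\title{UNCONDITIONALLY STABLE CELL-CENTERED FINITE VOLUME DISCRETIZATION FOR BIOT EQUATIONS, AND THE SHARP TIME-STEP RANGE OF MPSA/MPFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cell-centered MPSA/MPFA discretization of the Biot equations is known to converge if three local coercivity conditions hold and its coupling terms are nearly symmetric. We give a discretization with the same unknowns that needs none of these hypotheses. It has the following properties on every shape-regular, quasi-uniform polytopal mesh in two and three dimensions: 1) It is symmetric, has no stabilization parameter, and has local, conservative tractions and fluxes. 2) It is stable uniformly in the mesh size $h$, the time-step $\tau\ge0$ and the compressibility $\rho\ge0$. 3) It converges for bounded measurable coefficients, and with first order, uniformly in $\tau$ and $\rho$, for piecewise smooth solutions.

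We also improve the theory of MPSA/MPFA itself. Stability of the two uncoupled discretizations implies convergence for every $\tau>0$. With a traction boundary and piecewise Lipschitz coefficients, it implies uniform stability for $\tau\ge Mh^2$. A counterexample on uniform parallelogram grids shows that the threshold $h^2$ is sharp.
\end{abstract}

\section{Introduction}\label{sec1}

Simulations of coupled flow and deformation in the subsurface inherit their grids and data structures from flow simulation. The grids are rough and polyhedral, the coefficients are discontinuous, and the unknowns are stored at cell centers. We ask whether the Biot equations can be discretized reliably in this format, with only a displacement vector and a pressure in each cell.

One backward Euler step for Biot's model \cite{biot} reads
\begin{equation}\label{biot}
\begin{aligned}
&\nabla\cdot\pi=f_u,\qquad \pi=\C\nabla u-\alpha p\Id &&\text{in }\Omega,\\
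&\alpha\nabla\cdot u+\rho p+\tau\nabla\cdot q=f_p,\qquad q=-k\nabla p&&\text{in }\Omega,
\end{aligned}
\end{equation}
with $u=0$ on $\Gamma_{u,D}$, $\pi n=0$ on $\Gamma_{u,N}$, $p=0$ on $\Gamma_{p,D}$ and $q\cdot n=0$ on $\Gamma_{p,N}$. Here $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz polytope, and both Dirichlet parts are closed and have positive measure. The stiffness $\C$ acts on the symmetric part of its argument. The coefficients $\C$, $k$ and $\alpha$ are measurable, symmetric, bounded and uniformly positive. The time-step and the compressibility satisfy $0\le\tau\le1$ and $0\le\rho(x)\le1$, and $f_u,f_p\in L^2$.

Let $\Vb$ be the space of $H^1$ displacements that vanish on $\Gamma_{u,D}$, and put $a(u,v)=(\C\nabla u,\nabla v)$ and $c(p,r)=(k\nabla p,\nabla r)$. The weak form of \eqref{biot} is
\begin{equation}\label{weak}
a(u,v)-(\alpha p,\nabla\cdot v)=-(f_u,v),\qquad
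(\alpha\nabla\cdot u+\rho p,r)+\tau c(p,r)=(f_p,r).
\end{equation}
Here $u,v\in\Vb$. The pressures $p,r$ lie in $H^1$ and vanish on $\Gamma_{p,D}$ if $\tau>0$, and they lie in $L^2$ if $\tau=0$. We call the body \emph{clamped} if $\Gamma_{u,D}=\partial\Omega$. Set $\abs r_0=\inf_{r_0\in\mathbb R}\norm{r-r_0}_0$ in the clamped case and $\abs r_0=\norm r_0$ otherwise. Problem \eqref{weak} is well posed if $\tau>0$ or if the body is not clamped. We use the notion of stability of \cite[(5.16)]{nor16}.

\begin{definition}\label{robust}
A discretization is \emph{robust} on a set of triples $(h,\tau,\rho)$ if its solution, measured in the discrete counterpart of
\[
\bigl(\norm u_1^2+\abs{\alpha p}_0^2+(\rho p,p)+\tau\norm p_1^2\bigr)^{1/2},
\]
is bounded by the dual norm of the data, with one constant for the whole set.
\end{definition}

Nordbotten \cite{nor16} coupled the multi-point stress and flux approximations (MPSA and MPFA, see \cite{aav,agm,nor15}) into a cell-centered scheme for \eqref{biot}. His main theorem gives convergence for fixed $\tau>0$, without a rate, under four hypotheses. Three are local coercivity conditions, for the flow, for the mechanics and for the coupling. They are (5.1), (5.2) and (5.4) of \cite{nor16}, and we call them Conditions A, B and C. The fourth, $8\Theta^\Lambda<\Theta^B$, asks that the asymmetry of the coupling be small compared with an inf-sup constant. The same hypotheses give robustness on sufficiently fine grids.

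Later cell-centered methods replace these conditions by restrictions on the grid. The multipoint mixed method of Ambartsumyan, Khattatov and Yotov \cite{aky} has the same unknowns and converges with first order on simplices and on $O(h^2)$-perturbed parallelograms. It has been extended to cuboids \cite{yy}. The two-point method of Nordbotten and Keilegavlen \cite{tpsa} adds a rotation and a solid pressure to each cell, and its convergence is proved on face-orthogonal grids. The method of Wei and Zhao \cite{wz} adds a rotation and is analyzed on $O(h^2)$-perturbed parallelograms and on Cartesian grids. General polytopal meshes are covered by methods with further unknowns on faces or subcells \cite{bbd,zcp}. We know of no unconditional result on such meshes with the unknowns of \cite{nor16}.

We prove three results. A) A modification of the scheme, which we call the \emph{conforming scheme}, is robust for all $h$, $\tau$ and $\rho$ with none of the four hypotheses. It converges for rough coefficients, also as $\tau\to0$. For piecewise smooth solutions it is first-order accurate in energy, tractions and fluxes, and under elliptic regularity it is second-order accurate in $L^2$ (Theorem~\ref{th1}). On a class of meshes that includes rough quadrilateral grids it has the stencil of MPSA/MPFA. B) For the unmodified scheme, Condition C and the asymmetry condition can be deleted from the convergence theorem of \cite{nor16}. With a traction boundary and mild regularity, the scheme is then robust and first-order accurate for $\tau\ge Mh^2$ (Theorem~\ref{th2}). C) This range is sharp, even when Conditions A, B and C hold at all interior vertices (Theorem~\ref{th3}).

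The conforming scheme is assembled from known ideas. Eliminating skeleton values by interpolation from cell centers is due to Eymard, Gallou\"et and Herbin \cite{egh}; see also \cite{aeh}. Cell-centered finite elements on a submesh were introduced by Le Potier and Ong \cite{lo} and applied to elasticity in \cite{hon}. The face bubbles are those of Bernardi and Raugel \cite{br}. Rodrigo et al.\ \cite{rod} condense them for Biot's equations after perturbing the bilinear form. Our bubbles have disjoint supports, so no perturbation is needed. The fluxes come from nodal equilibration in the manner of \cite{ll}, and \cite{dp} has a related result for cell-centered Galerkin methods. The proof of B) is a perturbation argument in the spirit of Schatz \cite{sch}. A threshold $\tau\gtrsim h^2$ is familiar from the accuracy condition of \cite{vv}.

As in \cite{nor16}, we do not treat nearly incompressible solids. Our constants depend on the upper bound of $\C$, whereas \cite{aky,tpsa,wz} address this limit on their grids.

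Section~\ref{sec2} introduces the mesh and the discrete spaces. Section~\ref{sec3} defines the conforming scheme. Section~\ref{sec4} reduces it to cell-centered form and recalls MPSA/MPFA. Section~\ref{sec5} contains the convergence theorems, Section~\ref{sec6} the counterexamples, and Section~\ref{sec7} the conclusions.

\section{Discrete functional framework}\label{sec2}

We describe the mesh, and then an interpolation from cell values to continuous functions.

\subsection{Finite volume mesh}\label{sec2.1}

A mesh consists of the following objects.
\begin{itemize}
\item A partition $\Tc$ of $\Omega$ into closed polytopal cells $K$ with centers $x_K$. The largest cell diameter is $h$.
\item A set $\Fc$ of $(d-1)$-simplices, called \emph{facets}, which triangulate the cell boundaries and resolve the parts of $\partial\Omega$. The facets of $K$ form $\Fc_K$. A facet $F$ has measure $m_F$, a fixed unit normal $n_F$ (outward on $\partial\Omega$), and the normal $n_{K,F}$ pointing out of $K$.
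\item The vertices of the facets, called \emph{nodes}. The cells containing a node $z$ form $\Tc_z$.
\end{itemize}
Our only assumption is that the simplices $\operatorname{conv}(x_K,F)$, $F\in\Fc_K$, form a conforming triangulation $\Sc$ of $\Omega$, and that each contains a ball of radius $\gamma h$, with $\gamma>0$ fixed. Cells need not be convex and faces need not be planar. Quasi-uniformity is also implicit in the inverse inequality used in \cite{nor16}.

The ball $B_K$ with center $x_K$ and radius $\gamma h$ lies in $K$. The \emph{diamond} $D_F$ is the union of the one or two simplices of $\Sc$ with base $F$. Distinct diamonds have disjoint interiors.

For convergence rates we fix a partition of $\Omega$ into finitely many Lipschitz polytopes $\Omega_j$, each a union of cells, and write $\norm v_{m,*}^2=\sum_j\norm v_{H^m(\Omega_j)}^2$. ``Piecewise'' refers to this partition. The constants in $\lesssim$ may depend on the domains, on $\gamma$, on the number $n_0$ below and on the stated bounds for the coefficients. They do not depend on $h$, $\tau$ or $\rho$ unless we say so.

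\subsection{Discrete variables and norms}\label{sec2.2}

In this subsection $\Gamma_D$ is either of the Dirichlet boundaries, and $H^1_D$ is the closure in $H^1$ of the smooth functions that vanish near it. Vectors are treated by components.

Let $\HT$ be the space of cellwise constant functions. If $n_F$ points from $K$ to $L$, put $[v]_F=v_L-v_K$, with $v_L=0$ on the boundary. Define
\[
\norm v_\Tc^2=h^{d-2}\sum_{F\not\subset\Gamma_N}\abs{[v]_F}^2 .
\]
Let $Pv\in\HT$ consist of the means of $v$ over the balls $B_K$, and $\Pi v\in\HT$ of the means over the cells. We write $\alpha_h=\Pi\alpha$.

\begin{definition}\label{defR}
To each node $z$ assign a patch $\Tc_z^*\supset\Tc_z$ of at most $n_0$ cells, and a set $\Fc_z^*$ of facets between these cells which connects the patch. Choose weights $w_{zK}$, $K\in\Tc_z^*$, with $\sum_Kw_{zK}=1$ and $\sum_K\abs{w_{zK}}\le n_0$. For $z\in\Gamma_D$ put $w_{zK}=0$ instead. For $v\in\HT$, the \emph{interpolant} $Rv\in H^1_D$ is continuous and affine on each simplex of $\Sc$, with
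\[
Rv(x_K)=v_K,\qquad Rv(z)=\sum_Kw_{zK}v_K .
\]
\end{definition}

The smallest choice is $\Tc_z^*=\Tc_z$, with $\Fc_z^*$ the interior facets through $z$. This patch is connected because $\Omega$ is Lipschitz.

\begin{definition}\label{deffit}
A node $z\notin\Gamma_D$ is \emph{exact} if $\sum_Kw_{zK}x_K=z$. The weights on a sequence of meshes are \emph{consistent} if the number of inexact nodes is $o(h^{-d})$. They are \emph{fitted} if every node $z\notin\Gamma_D$ is exact and its nonzero weights belong to cells of a single $\overline\Omega_j\ni z$.
\end{definition}

\begin{lemma}\label{lemexist}
There are $n_0$ and $h_0>0$, depending only on $\gamma$ and the $\Omega_j$, such that every mesh with $h\le h_0$ has fitted weights.
\end{lemma}

\begin{proof}
Each $z\in\overline\Omega_j$ is the apex of an open cone in $\Omega_j$ of fixed aperture and height. Truncate it at height $Lh$, with $L$ a large constant. It then contains a regular simplex whose edge is a large multiple of $h$. For each vertex of this simplex pick a cell containing it. The $d+1$ centers lie within $h$ of the vertices, so they span a simplex of inradius $\gtrsim h$. The barycentric coordinates of $z$ in that simplex are bounded, and we take them as weights. Let $\Tc_z^*$ consist of $\Tc_z$ and the cells meeting the truncated cone. This patch has bounded cardinality. It is connected through facets, because the cone is open and connected.
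\end{proof}

\begin{lemma}\label{lemR}
For any weights and all $v\in\HT$, $w\in H^1_D$,
\begin{gather}
\norm{Rv}_1\simeq\norm v_\Tc,\qquad \norm{Rv-v}_0\lesssim h\norm v_\Tc\lesssim\norm v_0\lesssim\norm v_\Tc,\label{R1}\\
\norm{RPw}_1+h^{-1}\norm{w-RPw}_0\lesssim\norm w_1 .\label{R2}
\end{gather}
For consistent weights, $RPw\to w$ in $H^1$ as $h\to0$. For fitted weights,
\begin{equation}\label{R3}
\norm{w-RPw}_0+h\norm{w-RPw}_1\lesssim h^2\norm w_{2,*}.
\end{equation}
If in addition each $x_K$ is the centroid of $K$, then
\begin{equation}\label{R4}
\abs{(\phi,RPw-Pw)}\lesssim h^2\norm\phi_{1,*}\norm w_{2,*}.
\end{equation}
\end{lemma}

\begin{proof}
For $K\in\Tc_z$, the difference $\abs{Rv(z)-v_K}$ is bounded by a multiple of the sum of $\abs{[v]_F}$ over $\Fc_z^*$ and the Dirichlet facets through $z$. Conversely, $[v]_F$ is a difference of two such quantities, or equals one of them on $\Gamma_D$. Scaling and the Poincar\'e inequality for $Rv$ give \eqref{R1}. Local Poincar\'e inequalities give $\norm{Pw}_\Tc\lesssim\norm w_1$ and $\norm{w-Pw}_0\lesssim h\norm w_{1,*}$, and \eqref{R2} follows.

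Let $w$ be smooth. Then $RPw-w$ vanishes at Dirichlet nodes, is $O(h^2)$ at centers and exact nodes, and is $O(h)$ at the other nodes. For consistent weights this gives convergence in $H^1$, which extends to $H^1_D$ by density and \eqref{R2}.

For \eqref{R3}, extend each $w|_{\Omega_j}$ to $w_j\in H^2(\mathbb R^d)$. At a center or a non-Dirichlet node $z$, the value $(RPw-w)(z)$ is a functional of one $w_j$ that annihilates affine functions. By the Bramble--Hilbert lemma it is $\lesssim h^{2-d/2}\abs{w_j}_{H^2(B(z,Ch))}$. These balls have bounded overlap, so comparison with the nodal interpolant on $\Sc$ proves \eqref{R3}. Finally,
\[
(\phi,RPw-Pw)=(\phi,RPw-w)+(\phi-\Pi\phi,w-Pw)+(\phi,\Pi w-Pw).
\]
For centroids, $\Pi-P$ annihilates affine functions on each cell. Each of the three terms is therefore of second order.
\end{proof}

\section{A conforming variational FV discretization for Biot}\label{sec3}

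MPSA/MPFA uses one discrete gradient for trial functions and another for test functions. The resulting asymmetry is the reason for all four hypotheses. We use the same gradient for both, and recover the finite volume structure afterwards.

\subsection{Method formulation}\label{sec3.1}

Let $\lambda_z$ be the hat function of the node $z$ on $\Sc$. For a facet $F\not\subset\Gamma_{u,D}$ define the bubble $b_F=n_F\prod_{z\in F}\lambda_z$. It is supported in $D_F$ and vanishes at all centers and on all other facets. Put
\[
\Vb_h=\Bigl\{V=Rv+\sum_F\beta_Fb_F:\ v\in\HT^d,\ \beta_F\in\mathbb R\Bigr\}\subset\Vb,\qquad V_\Tc=v .
\]
Since $v_K=V(x_K)$, an inverse inequality on each cell gives
\begin{equation}\label{VT}
\norm{V-V_\Tc}_0\lesssim h\norm V_1 .
\end{equation}

\begin{definition}\label{defconf}
The \emph{conforming scheme} is: Find $(U,p_h)\in\Vb_h\times\HT$ such that
\begin{alignat}{2}
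&a(U,V)-(\alpha_hp_h,\nabla\cdot V)=-(f_u,V_\Tc)&\quad&\text{for all }V\in\Vb_h,\label{S1}\\
&(\alpha_h\nabla\cdot U+\rho p_h,r)+\tau c(Rp_h,Rr)=(f_p,r)&&\text{for all }r\in\HT.\label{S2}
\end{alignat}
We write $u_h=U_\Tc$, $\pi_h=\C\nabla U-\alpha_hp_h\Id$ and $q_h=-k\nabla Rp_h$.
\end{definition}

\subsection{Finite volume structure}\label{sec3.2}

We associate facet fluxes with any vector field $\phi\in L^2$. Let $t_{K,F}$ be $m_F$ times the mean of $\phi\cdot n_{K,F}$ over $D_F$, and let $t_{K,F}=0$ on $\Gamma_N$. For a node $z$ and $K\in\Tc_z^*$ put
\[
r_{K,z}=\int_K\phi\cdot\nabla\lambda_z,\qquad
e_{K,z}=r_{K,z}-w_{zK}\sum_Lr_{L,z}-\frac1d\sum_{F\in\Fc_K,\ F\ni z}t_{K,F}.
\]
Let $\delta^z$ be the solution of least Euclidean norm of
\begin{equation}\label{graph}
\sum_{F\in\Fc_K}\delta^z_{K,F}=e_{K,z}\quad(K\in\Tc_z^*),\qquad \delta^z_{K,F}=-\delta^z_{L,F}\ \text{ on interior facets},
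\end{equation}
supported on $\Fc_z^*$ and the Dirichlet facets through $z$. A solution exists because the patch is connected, and either $\sum_Ke_{K,z}=0$ (if $z\notin\Gamma_D$) or a Dirichlet facet is available. Its norm is $\lesssim\max_K\abs{e_{K,z}}$. Define
\[
\Qc_{K,F}(\phi)=t_{K,F}+\sum_z\delta^z_{K,F},
\]
and write $\Qc_F$ for the flux in the direction $n_F$.

\begin{lemma}\label{lemflux}
The fluxes are linear and local. They have opposite signs on the two sides of a facet, vanish on $\Gamma_N$, and satisfy
\begin{equation}\label{Q1}
\sum_Kv_K\sum_{F\in\Fc_K}\Qc_{K,F}(\phi)=-(\phi,\nabla Rv)\qquad\text{for all }v\in\HT .
\end{equation}
If $\phi\in H(\operatorname{div})$ and $\phi\cdot n=0$ on $\Gamma_N$, then for every $\phi_h\in L^2$,
\begin{equation}\label{Q2}
h^{2-d}\sum_F\Bigl|\Qc_F(\phi_h)-\int_F\phi\cdot n_F\Bigr|^2\lesssim\norm{\phi-\phi_h}_0^2+h^2\norm\phi_{1,*}^2 .
\end{equation}
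\end{lemma}

\begin{proof}
On $K$ we have $Rv=v_K+\sum_z(Rv(z)-v_K)\lambda_z$. Hence
\[
-(\phi,\nabla Rv)=\sum_z\sum_Kv_K\Bigl(r_{K,z}-w_{zK}\sum_Lr_{L,z}\Bigr).
\]
Each facet has $d$ nodes, so \eqref{graph} gives \eqref{Q1}.

Scaling shows that $h^{2-d}\sum_F\abs{\Qc_F(\psi)}^2\lesssim\norm\psi_0^2$ for all $\psi$. It therefore suffices to prove \eqref{Q2} for $\phi_h=\phi$. Let $\omega_z$ be the union of the cells in $\Tc_z$, and let $E_z=h^{d/2}\norm\phi_{1,*,\omega_z}$. The normal trace of $\phi$ is single-valued. For $F\ni z$, the trace and Poincar\'e inequalities on the simplices of $D_F$ thus give
\[
\Bigl|t_{K,F}-\int_F\phi\cdot n_{K,F}\Bigr|+\Bigl|\frac{t_{K,F}}d-\int_F\lambda_z\,\phi\cdot n_{K,F}\Bigr|\lesssim E_z .
\]
Integration by parts gives $r_{K,z}=\int_{\partial K}\lambda_z\,\phi\cdot n+O(E_z)$, and so $\sum_Lr_{L,z}=O(E_z)$ for $z\notin\Gamma_D$. Consequently $\abs{e_{K,z}}\lesssim E_z$. Summing the squares proves \eqref{Q2}.
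\end{proof}

Define the tractions $T_{K,F}=\Qc_{K,F}(\pi_h)$, row by row, and the fluid fluxes $q_{K,F}=\Qc_{K,F}(q_h)$. Take $V=Rv$ in \eqref{S1} and use \eqref{Q1} in both equations. This gives, for every cell $K$,
\[
\sum_{F\in\Fc_K}T_{K,F}=\int_Kf_u,\qquad
\alpha_K\int_{\partial K}U\cdot n+\int_K\rho\,p_K+\tau\sum_{F\in\Fc_K}q_{K,F}=\int_Kf_p .
\]
Momentum and mass are thus balanced exactly on the original cells.

\section{Local problems and cell-centered discretizations}\label{sec4}

\subsection{Local problems of the conforming scheme}\label{sec4.1}

The bubbles have disjoint supports. Taking $V=b_F$ in \eqref{S1} therefore gives the explicit formula
\begin{equation}\label{beta}
\beta_F=-\frac{a(Ru_h,b_F)+[\alpha_hp_h]_F\int_Fb_F\cdot n_F}{a(b_F,b_F)} .
\end{equation}
Substituting \eqref{beta} leaves a system for $(u_h,p_h)\in\HT^d\times\HT$ alone. It is symmetric after a change of sign in \eqref{S2}. The pressure part of \eqref{beta} plays the role of the operator $\Pi^{u,p}_{FV}$ of \cite{nor16}. It adds a positive multiple of $[\alpha_hp_h]_F[\alpha_hr]_F$ to the mass equation for each $F$. The sign that Condition C postulates is here automatic.

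\begin{remark}[Stencil]\label{remstencil}
Let the facets come from a subdivision of barycentric type. The nodes are then the mesh vertices and one point on each face and, if $d=3$, on each edge. Call the mesh \emph{interlaced} if every interior node $z$ lies in the convex hull of $\{x_K:K\in\Tc_z\}$. Cartesian grids are interlaced. So are quadrilateral grids whose vertices have been moved independently by a small fixed fraction of $h$: place each face node on the segment between the two adjacent centers.

On an interlaced mesh take the smallest patches and convex weights, exact at interior nodes. These weights are consistent. They are fitted if there is one material and all boundary conditions are of Dirichlet type. Each facet $F$ contains exactly one mesh vertex $s$, and $\Tc_z\subset\Tc_s$ for all its nodes. On $D_F$, the functions $U$, $p_h$ and $Rp_h$ thus depend only on the cells in $\Tc_s$. Two cells are coupled only if they share a vertex, and the flux through a face involves only cells that touch the face. This is the stencil of MPSA/MPFA. On other meshes, and for full accuracy at material interfaces and Neumann boundaries, the patches are enlarged at the affected nodes only.
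\end{remark}

\subsection{Local problems of MPSA/MPFA}\label{sec4.2}

We recall the scheme of \cite{nor16}. Its faces $\sigma$ are planar unions of facets. Each face and each cell is divided among its vertices $s$ into subfaces of measure $m_\sigma^s$ and subcells. The coefficients are replaced by their cell means $\C_K$, $k_K$ and $\alpha_K$.

Let $(u,p)\in\HT^d\times\HT$ and let $s$ be an interior vertex. The matrices $G_K^s$, $K\in\Tc_s$, minimize
\[
J_s(u,G)=\sum_{\sigma\ni s}\sum_\beta\nu_\beta\bigl|u_K+G_K(x_\beta-x_K)-u_L-G_L(x_\beta-x_L)\bigr|^2 .
\]
Here $K$ and $L$ are the cells at $\sigma$, and the $x_\beta\in\sigma$ are a bounded number of quadrature points with bounded positive weights $\nu_\beta$. The minimization is subject to continuity of the tractions
\[
T^s_{K,\sigma}=m_\sigma^s(\C_KG_K-\alpha_Kp_K\Id)\,n_{K,\sigma}.
\]
The scalar version, with $k_K$ in place of $\C_K$ and no pressure term, defines pressure gradients and fluxes $q^s_{K,\sigma}$. We assume, for both versions, the local solvability on which \cite[Section~4.1]{nor16} rests, in uniform form:
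\begin{itemize}
\item[(L)] $J_s(0,G)\gtrsim h^2\abs G^2$ for all $G$ that satisfy the constraints with $p=0$.
\end{itemize}
If $G'$ satisfies the same constraints as the minimizer $G$, then (L) applies to $G-G'$. Minimality then gives
\begin{equation}\label{compare}
\abs{G-G'}\lesssim h^{-1}J_s(u,G')^{1/2}.
\end{equation}
The choice $G'_K=\alpha_Kp_K\C_K^{-1}\Id$, which has zero stress, yields
\begin{equation}\label{bounded}
\abs{G_K^s}+h^{1-d}\abs{T^s_{K,\sigma}}\lesssim h^{-1}\sum_{F\ni s,\ F\not\subset\Gamma_N}\abs{[u]_F}+\sum_{L\in\Tc_s}\abs{p_L}.
\end{equation}

At boundary vertices we allow any \emph{closure}. By this we mean linear formulas for $G_K^s$ and $T^s_{K,\sigma}$ that obey \eqref{bounded}, with tractions continuous across interior subfaces and zero on Neumann subfaces, and likewise for the flow. The \emph{natural closure} is the same minimization, with the Dirichlet traces included in $J_s$ and the Neumann conditions among the constraints. When we use it, we assume (L) for it as well.

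Let $G(u,p)$ and $G^p(p)$ be the displacement and pressure gradients, as functions that are constant on subcells. Put
\[
a_\Dc(u,p;v)=-\sum_Kv_K\cdot\sum_{\sigma,s}T^s_{K,\sigma},\qquad c_\Dc(p,r)=\sum_Kr_K\sum_{\sigma,s}q^s_{K,\sigma}.
\]
By \eqref{bounded} and summation by parts,
\begin{equation}\label{bounded2}
\norm{G(u,p)}_0+\sup_v\frac{\abs{a_\Dc(u,p;v)}}{\norm v_\Tc}\lesssim\norm u_\Tc+\norm p_0,\qquad\norm{G^p(p)}_0\lesssim\norm p_\Tc .
\end{equation}

\begin{definition}\label{defmpsa}
The \emph{MPSA/MPFA scheme} is: Find $(u_h,p_h)\in\HT^d\times\HT$ such that, for all $(v,r)\in\HT^d\times\HT$,
\[
a_\Dc(u_h,p_h;v)=-(f_u,v),\qquad
(\alpha_h\tr G(u_h,p_h)+\rho p_h,r)+\tau c_\Dc(p_h,r)=(f_p,r).
\]
\end{definition}

Conditions A and B serve in \cite{nor16} to obtain stability of the uncoupled problems, see (5.3) there. We assume only this consequence:
\begin{itemize}
\item[(S)] $a_\Dc(v,0;v)\gtrsim\norm v_\Tc^2$ and $c_\Dc(r,r)\gtrsim\norm r_\Tc^2$ for all $v$ and $r$.
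\end{itemize}

\section{Convergence}\label{sec5}

We treat the conforming scheme first. We use Korn's inequality on $\Vb$ and the classical inf-sup property of the divergence. The latter says that $(r,\nabla\cdot v)\lesssim\abs r_0\norm v_1$ for $v\in\Vb$, and that for each $r\in L^2$ there is $w\in\Vb$ with
\begin{equation}\label{lbb}
(r,\nabla\cdot w)=\abs r_0^2,\qquad\norm w_1\lesssim\abs r_0 .
\end{equation}

\subsection{Stability of the conforming scheme}\label{sec5.1}

For triples $X=(u,p,\hat p)$ and $Y=(v,r,\hat r)$ in $\Vb\times L^2\times H^1_D$ define
\begin{gather*}
\Af(X,Y)=a(u,v)-(\alpha_hp,\nabla\cdot v)-(\alpha_hr,\nabla\cdot u)-(\rho p,r)-\tau c(\hat p,\hat r),\\
\tn Y^2=\norm v_1^2+\abs{\alpha_hr}_0^2+(\rho r,r)+\tau\norm{\hat r}_1^2 .
\end{gather*}
Then $\abs{\Af(X,Y)}\lesssim\tn X\,\tn Y$. If $\tau=0$ the third component plays no role. A triple is \emph{discrete} if it has the form $(V,r,Rr)$ with $V\in\Vb_h$ and $r\in\HT$. The scheme states that $X_h=(U,p_h,Rp_h)$ satisfies $\Af(X_h,Y)=-(f_u,V_\Tc)-(f_p,r)$ for all discrete $Y$.

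\begin{lemma}\label{lemstab}
For every discrete $X$ there is a discrete $Y$ with $\tn Y\lesssim\tn X$ and $\Af(X,Y)\gtrsim\tn X^2$.
\end{lemma}

\begin{proof}
Let $X=(U,p,Rp)$, and take $w$ from \eqref{lbb} with $r=\alpha_hp$. Define $W=RPw+\sum_F\beta_Fb_F$, choosing $\beta_F$ so that $\int_F(W-w)\cdot n_F=0$. On $\Gamma_{u,D}$ this identity holds trivially. By the trace inequality and \eqref{R2},
\[
\Bigl\|\sum_F\beta_Fb_F\Bigr\|_1^2\lesssim h^{-1}\sum_F\norm{w-RPw}_{L^2(F)}^2\lesssim\norm w_1^2 .
\]
Thus $\norm W_1\lesssim\abs{\alpha_hp}_0$. Since $\alpha_hp$ is cellwise constant, $(\alpha_hp,\nabla\cdot W)=\abs{\alpha_hp}_0^2$. For $Y=(U-\delta W,-p,-Rp)$ we obtain
\[
\Af(X,Y)=a(U,U)+(\rho p,p)+\tau c(Rp,Rp)+\delta\abs{\alpha_hp}_0^2-\delta a(U,W).
\]
For a small fixed $\delta>0$, Young's inequality absorbs the last term.
\end{proof}

\subsection{Convergence of the conforming scheme}\label{sec5.2}

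We measure regularity by $\Mc(u,p)=\norm u_{2,*}+\norm p_{1,*}+\sqrt\tau\norm p_{2,*}$. The traction and flux errors are
\[
\epsilon_\pi^2=h^{2-d}\sum_F\Bigl|T_F-\int_F\pi n_F\Bigr|^2,\qquad
\epsilon_q^2=h^{2-d}\sum_F\Bigl|q_F-\int_Fq\cdot n_F\Bigr|^2 .
\]
In the clamped case, $\epsilon_\pi$ is evaluated after adding to $\alpha_hp_h$ the constant that brings it closest to $\alpha p$.

\begin{theo}\label{th1}
On the meshes of Section~\ref{sec2.1}, the conforming scheme has the following properties.
\begin{enumerate}
\item[(a)] For any weights, it is robust for all $h$, $\tau$ and $\rho$. It is uniquely solvable, except when the body is clamped, $\tau=0$ and $\rho\equiv0$. In that case it is solvable if and only if $(f_p,1/\alpha_h)=0$, and $\alpha_hp_h$ is unique up to a constant.
\item[(b)] Let $h_n\to0$ with consistent weights, let $\tau_n\to\tau$, and let $\rho_n\to\rho$ uniformly. Assume that $\tau>0$ or that the body is not clamped, and let $(u,p)$ solve \eqref{weak} with the limit parameters. Then $U_n\to u$ in $H^1$ and $p_n\to p$ in $L^2$. If $\tau>0$, also $Rp_n\to p$ in $H^1$.
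\item[(c)] Let the weights be fitted, let $\C$ and $k$ be piecewise Lipschitz, and let $\alpha$ be piecewise constant. Then, uniformly in $\tau$ and $\rho$,
\[
\tn{(u-U,\ p-p_h,\ p-Rp_h)}+\epsilon_\pi+\sqrt\tau\,\epsilon_q\lesssim h\,\Mc(u,p).
\]
\item[(d)] Assume in addition that $\tau>0$, that the $x_K$ are centroids and that $\rho$ has bounded piecewise Lipschitz norm. Suppose that, for all data, the solution of \eqref{weak} satisfies $\Mc\le C_R(\norm{f_u}_0+\tau^{-1/2}\norm{f_p}_0)$. Then
\[
\norm{u-U}_0+\sqrt\tau\norm{p-Rp_h}_0\lesssim(1+C_R)h^2\bigl(\norm u_{2,*}+\norm p_{2,*}+\norm{f_u}_{1,*}+\norm{\nabla\cdot q}_{1,*}\bigr).
\]
\end{enumerate}
\end{theo}

\begin{proof}
(a) This is Lemma~\ref{lemstab}. The seminorm $\tn\cdot$ is a norm on discrete triples except in the stated case. There its kernel, which is also the kernel of the symmetric form $\Af$, is spanned by $r=1/\alpha_h$.

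For the other parts put $X=(u,p,p)$ and $g=\tau\nabla\cdot q=f_p-\rho p-\alpha\nabla\cdot u\in L^2$. By \eqref{weak}, $\tau c(p,Rr)=(g,Rr)$. Hence $\Af(X-X_h,Y)=\Ec(Y)$ for all discrete $Y=(V,r,Rr)$, where
\begin{equation}\label{resid}
\Ec(Y)=-(f_u,V-V_\Tc)+(g,r-Rr)+((\alpha-\alpha_h)p,\nabla\cdot V)+((\alpha-\alpha_h)\nabla\cdot u,r).
\end{equation}
Lemma~\ref{lemstab} gives, for any discrete $\widetilde X$,
\begin{equation}\label{strang}
\tn{X-X_h}\lesssim\tn{X-\widetilde X}+\sup_{\tn Y=1}\abs{\Ec(Y)} .
\end{equation}
By \eqref{VT} and \eqref{R1}, the first two terms of \eqref{resid} are bounded by a multiple of
\begin{equation}\label{resid2}
h\bigl(\norm{f_u}_0+\sqrt\tau\norm{\nabla\cdot q}_0\bigr)\tn Y .
\end{equation}

(b) Under the hypotheses, $\norm r_0\le C\tn Y$ for discrete $Y$, with $C$ independent of $n$ for large $n$. The means $\alpha_h$ converge to $\alpha$ boundedly and in measure. The last two terms of \eqref{resid} are therefore $o(1)\tn Y$. So is the additional term $((\rho-\rho_n)p,r)$ caused by the change of parameters.

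If $\tau>0$, the remaining additional term $(\tau-\tau_n)c(p,Rr)$ is also $o(1)\tn Y$. We conclude from \eqref{strang} with $\widetilde X=(RPu,Pp,RPp)$ and Lemma~\ref{lemR}.

If $\tau=0$, then $g=0$. Fix $\phi\in C_c^\infty(\Omega)$, and use $X=(u,p,\phi)$ and $\widetilde X=(RPu,P\phi,RP\phi)$. The remaining additional term is now $-\tau_nc(\phi,Rr)=O(\sqrt{\tau_n})\tn Y$. Therefore
\[
\limsup_n\bigl(\norm{u-U_n}_1+\norm{p-p_n}_0\bigr)\lesssim\norm{p-\phi}_0,
\]
and the right side is arbitrarily small.

(c) Now $\alpha_h=\alpha$, and \eqref{resid2} is $\lesssim h\Mc\tn Y$. By \eqref{R3}, $\widetilde X=(RPu,Pp,RPp)$ satisfies $\tn{X-\widetilde X}\lesssim h\Mc$. This bounds the first term. The bounds on $\epsilon_\pi$ and $\epsilon_q$ follow from \eqref{Q2}.

(d) Put $\epsilon^2=\norm{u-U}_0^2+\tau\norm{p-Rp_h}_0^2$. Let $X^*=(u^*,p^*,p^*)$ solve \eqref{weak} with data $f_u^*=u-U$ and $f_p^*=\tau(p-Rp_h)$. Then $\Mc^*=\Mc(u^*,p^*)\lesssim C_R\epsilon$. The function $m^*=\alpha\nabla\cdot u^*+\rho p^*=f_p^*-\tau\nabla\cdot q^*$ satisfies
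\[
\norm{m^*}_{1,*}\lesssim\Mc^*,\qquad\norm{m^*}_0\lesssim\sqrt\tau(\epsilon+\Mc^*).
\]
Test the equations for $X^*$ with $u-U$ and $p-Rp_h$. With $Y^*=(RPu^*,Pp^*,RPp^*)$ this gives
\[
\epsilon^2=-\Af(X-X_h,X^*-Y^*)-\Ec(Y^*)-(m^*,Rp_h-p_h).
\]
The first term is $\lesssim h^2\Mc\Mc^*$ by (c) and \eqref{R3}. The second is $\lesssim h^2(\norm{f_u}_{1,*}+\norm{\nabla\cdot q}_{1,*})\Mc^*$ by \eqref{R4}. In the third write $p_h=Pp+r$, where $\sqrt\tau\norm r_\Tc\lesssim h\Mc$ by (c). Then \eqref{R4} and \eqref{R1} give
\[
\abs{(m^*,Rp_h-p_h)}\lesssim h^2\norm{m^*}_{1,*}\norm p_{2,*}+h\norm{m^*}_0\norm r_\Tc\lesssim h^2(\epsilon+\Mc^*)(\Mc+\norm p_{2,*}).
\]
Dividing by $\epsilon$ completes the proof.
\end{proof}

\begin{remark}
Time-stepping is stable for every step size. Without sources, step $j$ has $f_u=0$ and $f_p=\alpha_h\nabla\cdot U^{j-1}+\rho p^{j-1}$. Testing with $V=U^j-U^{j-1}$ and $r=p^j$ shows that $a(U^j,U^j)+(\rho p^j,p^j)$ does not increase with $j$.
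\end{remark}

\subsection{Consistency of MPSA/MPFA}\label{sec5.3}

We now turn to the unmodified scheme. The interpolant $R$, with any weights, serves only as a tool in the proofs. For $\phi\in L^2$ define the seminorm
\[
\eta(\phi)=\inf\bigl\{\norm{\phi-\psi}_0+h\norm{\nabla\psi}_0:\ \psi\in C_c^\infty(\Omega)\bigr\}.
\]
It satisfies $\norm{\phi-\Pi\phi}_0\lesssim\eta(\phi)\le\norm\phi_0$, and $\eta(\phi)\to0$ as $h\to0$. For $0<t<1/2$, the space $H^t$ is the real interpolation space between $L^2$ and $H^1_0$, so $\eta(\phi)\lesssim h^t\norm\phi_t$.

\begin{lemma}\label{lemcons}
Assume (L). Let $u\in\Vb$ and $p\in L^2$ satisfy the first equation of \eqref{weak}, and let $r\in\HT$. Then
\[
\delta_u(r):=\norm{G(Pu,r)-\nabla u}_0+\sup_v\frac{\abs{a_\Dc(Pu,r;v)+(f_u,v)}}{\norm v_\Tc}
\lesssim\eta(\nabla u)+\eta(\pi)+\norm{p-r}_0+h\norm{f_u}_0 .
\]
If $p\in H^1_D$, and $q=-k\nabla p\in H(\operatorname{div})$ satisfies the Neumann condition, then
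\[
\delta_p:=\norm{G^p(Pp)-\nabla p}_0+\sup_v\frac{\abs{c_\Dc(Pp,v)-(\nabla\cdot q,v)}}{\norm v_\Tc}
\lesssim\eta(\nabla p)+\eta(q)+h\norm{\nabla\cdot q}_0 .
\]
If the closure is natural, $\C,k,\alpha$ are piecewise Lipschitz and $u,p$ are piecewise $W^{2,\infty}$, then $\delta_u(Pp)+\delta_p=O(h)$.
\end{lemma}

\begin{proof}
We treat the mechanics. The flow is the scalar case without the pressure term. Choose $\Xi$ and a symmetric $\chi$ in $C_c^\infty$ that realize $\eta(\nabla u)$ and $\eta(\pi)$ up to a factor $2$. Let $\Xi_s$ and $\chi_s$ be their means over $\omega_s=\bigcup\Tc_s$ if $s$ is interior, and zero if $s\in\partial\Omega$. Put
\[
E_s=\norm{\nabla u-\Xi_s}_{\omega_s}+\norm{\pi-\chi_s}_{\omega_s}+\norm{p-r}_{\omega_s}+h\norm{\nabla\chi}_{\omega_s},
\]
with $L^2$ norms. The Poincar\'e and Friedrichs inequalities give $(\sum_sE_s^2)^{1/2}\lesssim\eta(\nabla u)+\eta(\pi)+\norm{p-r}_0$. We claim that
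\begin{equation}\label{claim}
\abs{G_K^s-\Xi_s}+h^{1-d}\abs{T^s_{K,\sigma}-m_\sigma^s\chi_sn_{K,\sigma}}\lesssim h^{-d/2}E_s .
\end{equation}
At a boundary vertex this follows from \eqref{bounded}, because $\alpha p\Id=\C\nabla u-\pi$. At an interior vertex put
\[
G'_K=\Xi_s+\C_K^{-1}\bigl(\chi_s+\alpha_Kr_K\Id-\C_K\Xi_s\bigr).
\]
The stress of $G'$ equals $\chi_s$ in every cell, so $G'$ satisfies the constraints. The bracket is the mean over $K$ of $(\chi_s-\pi)+\C(\nabla u-\Xi_s)+\alpha(r-p)\Id$. Hence $\abs{G'_K-\Xi_s}\lesssim h^{-d/2}E_s$. The Poincar\'e inequality for $u-\Xi_sx$ gives $J_s(Pu,\Xi_s)^{1/2}\lesssim h^{1-d/2}E_s$. Now \eqref{compare} proves \eqref{claim}.

The gradient estimate follows from \eqref{claim}. Moreover, $\sum_sT^s_{K,\sigma}$ differs from $\int_\sigma\chi n_{K,\sigma}$ by $O(h^{d/2-1}\sum_{s\in\sigma}E_s)$, and both vanish on $\Gamma_N$. Summation by parts gives
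\[
\abs{a_\Dc(Pu,r;v)+(\nabla\cdot\chi,v)}\lesssim\Bigl(\sum_sE_s^2\Bigr)^{1/2}\norm v_\Tc .
\]
It remains to apply \eqref{R1} to the identity
\[
(f_u-\nabla\cdot\chi,v)=(f_u-\nabla\cdot\chi,v-Rv)-(\pi-\chi,\nabla Rv).
\]

In the piecewise smooth case, define $G'_K$ with $\Xi_s$ and $\chi_s$ replaced by the limits of $\nabla u$ and $\pi$ at $s$ from within $K$. These stresses satisfy the constraints at every vertex, because $\pi n$ is continuous across faces and vanishes on $\Gamma_N$. On $K$ we have $G'_K=\nabla u+O(h)$ and $(Pu)_K+G'_K(x-x_K)=u+O(h^2)$. Thus $J_s(Pu,G')^{1/2}=O(h^2)$. By \eqref{compare}, the gradient is correct to $O(h)$, and each face traction equals $\int_\sigma\pi n+O(h^d)$. Summation by parts finishes the proof.
\end{proof}

\subsection{Convergence of MPSA/MPFA}\label{sec5.4}

For $r\in L^2$, let $u(r)\in\Vb$ solve $a(u(r),v)=(\alpha r,\nabla\cdot v)$ for all $v\in\Vb$, and let $\pi(r)=\C\nabla u(r)-\alpha r\Id$. By \eqref{lbb},
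\begin{equation}\label{schur}
(\alpha\nabla\cdot u(r),r)=a(u(r),u(r))\simeq\abs{\alpha r}_0^2 .
\end{equation}
For the uniform result we need a small amount of elliptic regularity:
\begin{itemize}
\item[(E)] For some $t\in(0,1/2)$, $\norm{\nabla u(r)}_t+\norm{\pi(r)}_t\lesssim\norm r_t$ for all $r\in H^t$.
\end{itemize}
This holds if $\C$ and $\alpha$ are piecewise Lipschitz. Such coefficients are multipliers on $H^t$ for $t<1/2$. By \cite{hmw}, a coercive system with multiplier coefficients and mixed boundary conditions is an isomorphism from $H^{1+t}_D$ onto the dual of $H^{1-t}_D$ for all small $t>0$.

\begin{theo}\label{th2}
Assume (L) and (S), with any closure. The MPSA/MPFA scheme has the following properties.
\begin{enumerate}
\item[(a)] For each $\tau>0$ it is uniquely solvable for all sufficiently small $h$ and all $\rho$. As $h\to0$, the functions $u_h$, $p_h$, $G(u_h,p_h)$ and $G^p(p_h)$ converge in $L^2$ to $u$, $p$, $\nabla u$ and $\nabla p$.
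\item[(b)] If the body is not clamped and (E) holds, there is a constant $M$ such that the scheme is robust for $\tau\ge Mh^2$ and all $\rho$.
\item[(c)] Under the last hypotheses of Lemma~\ref{lemcons},
\[
\norm{G(u_h,p_h)-\nabla u}_0+\norm{p_h-p}_0+\sqrt\tau\norm{G^p(p_h)-\nabla p}_0\le Ch .
\]
In the setting of (a), $C$ may depend on $\tau$. In the setting of (b), it depends on $\tau$ and $\rho$ only through the piecewise $W^{2,\infty}$ norms of $u$ and $p$.
\end{enumerate}
\end{theo}

\begin{proof}
For $r\in\HT$, let $u_h(r)$ solve $a_\Dc(u_h(r),r;v)=0$ for all $v$. This is possible by (S). Eliminating the displacement leads to the form
\[
\Sigma(r,r')=(\alpha_h\tr G(u_h(r),r)+\rho r,r')+\tau c_\Dc(r,r').
\]
Put $\Phi(r)=\eta(\nabla u(r))+\eta(\pi(r))$, and apply Lemma~\ref{lemcons} to the pair $(u(r),r)$, which has zero load. With (S) it gives $\norm{u_h(r)-Pu(r)}_\Tc\lesssim\Phi(r)$. By \eqref{bounded2}, then,
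\[
\norm{G(u_h(r),r)-\nabla u(r)}_0\lesssim\Phi(r).
\]
Since $\alpha-\alpha_h$ has zero cell means, we also have, for $\psi\in L^2$ and $r'\in\HT$,
\begin{equation}\label{alpha}
\abs{((\alpha-\alpha_h)\psi,r')}\lesssim\norm{\psi-\Pi\psi}_0\norm{r'}_0 .
\end{equation}
Together with \eqref{schur} and (S), these estimates give constants $c_1,C_1>0$ such that
\begin{equation}\label{garding}
\Sigma(r,r)\ge c_1\bigl(\abs{\alpha r}_0^2+\tau\norm r_\Tc^2\bigr)-C_1\Phi(r)\norm r_0 .
\end{equation}

The seminorms $\Phi$ are bounded on $L^2$ uniformly in $h$ and tend to zero pointwise. They therefore tend to zero uniformly on the unit ball of $H^1$, which is precompact in $L^2$. By \eqref{R1},
\[
\Phi(r)\le\Phi(Rr)+C\norm{r-Rr}_0=o(1)\norm r_\Tc .
\]
For fixed $\tau>0$ and small $h$, the last term of \eqref{garding} is thus absorbed by $\tau\norm r_\Tc^2$.

Under (E) we have $\Phi(Rr)\lesssim h^t\norm{Rr}_t\lesssim h^t\norm{Rr}_0^{1-t}\norm{Rr}_1^t$. By \eqref{R1} and Young's inequality, for every $\delta>0$,
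\[
\Phi(r)\norm r_0\lesssim\norm r_0^{2-t}(h\norm r_\Tc)^t\le\delta\norm r_0^2+C_\delta h^2\norm r_\Tc^2 .
\]
If the body is not clamped, then $\abs{\alpha r}_0\gtrsim\norm r_0$. The last term of \eqref{garding} is then absorbed whenever $\tau\ge Mh^2$, with $M$ a large constant.

In both settings we have shown that
\[
\Sigma(r,r)\gtrsim\norm r_\tau^2:=\norm r_0^2+\tau\norm r_\Tc^2 .
\]
From here on, the constants depend on $\tau$ in the setting of (a) only. Let $(v,r)$ solve the scheme with right-hand sides of norms $\ell_1$ and $\ell_2$, in the duals of $\norm\cdot_\Tc$ and $\norm\cdot_\tau$. By (S), $v=u_h(r)+v_0$ with $\norm{v_0}_\Tc\lesssim\ell_1$. The mass equation and \eqref{bounded2} then give $\Sigma(r,r)\lesssim(\ell_1+\ell_2)\norm r_\tau$. Since $\norm{u_h(r)}_\Tc\lesssim\norm r_0$,
\begin{equation}\label{stab2}
\norm v_\Tc+\norm r_\tau\lesssim\ell_1+\ell_2 .
\end{equation}
This proves unique solvability and (b).

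Finally apply \eqref{stab2} to $(u_h-Pu,\ p_h-Pp)$. By \eqref{biot} and \eqref{alpha}, its right-hand sides satisfy
\[
\ell_1+\ell_2\lesssim\delta_u(Pp)+\sqrt\tau\,\delta_p+\norm{p-Pp}_0+\norm{\nabla\cdot u-\Pi\nabla\cdot u}_0 .
\]
By Lemma~\ref{lemcons} this tends to zero, and it is $O(h)$ in the piecewise smooth case. With \eqref{bounded2} we obtain (a) and (c).
\end{proof}

\section{Sharpness}\label{sec6}

We show that the restriction in Theorem~\ref{th2}(b) belongs to the scheme. The example uses the material of the numerical tests in \cite{nor16}.

\subsection{Problem formulation}\label{sec6.1}

Let $\C G=G+G^T+(\tr G)\Id$, $k=\Id$, $\alpha=1$ and $\rho=0$. For $\varepsilon>0$ let $a_1=(1,0)$ and $a_2=(2,\varepsilon)$, and let $\Omega$ be the parallelogram they span. One side carries Dirichlet conditions and the other three carry Neumann conditions. The mesh is uniform, with cell edges $2\ell a_1$ and $2\ell a_2$, so that $h\simeq\ell$. The centers are centroids, the subcells have equal area, and the subfaces are half-edges. The functional $J_s$ is the sum over the subfaces of the mean square jumps.

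We compute with $\ell=1$, at an interior vertex placed at the origin. The adjacent centers are $j_1a_1+j_2a_2$ with $j_1,j_2=\pm1$. Expand every quantity on these four cells as
\[
\phi=\phi_0+j_1\phi_1+j_2\phi_2+j_1j_2\phi_3 .
\]
Define the gradient $D\phi$ by $(D\phi)a_i=\phi_i$, and put $\kappa_i=a_i/\abs{a_i}^2$. Let $Z$ be the linear map that exchanges $a_1$ and $a_2$:
\[
Z=\begin{pmatrix}2&-3/\varepsilon\\ \varepsilon&-2\end{pmatrix}.
\]

Continuity of tractions means that $\pi_3=0$, $\pi_2=\varsigma_1\,a_1\otimes\kappa_1$ and $\pi_1=\varsigma_2\,a_2\otimes\kappa_2$ for some scalars $\varsigma_i$. The stress $\pi_0$ and all skew parts are free, and
\[
\sym G_i=\tfrac12\pi_i-\tfrac18(\tr\pi_i)\Id+\tfrac14p_i\Id .
\]
Thus $G_0$, $G_2a_1$, $G_1a_2$ and the skew part of $G_3$ are independent coordinates on the constraint set. Up to a constant factor, $J_s$ equals
\begin{multline*}
\int_0^1\abs{u_1-G_0a_1-\zeta G_3a_2}^2+\abs{u_2-G_0a_2-\zeta G_3a_1}^2\\
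+\abs{u_3-G_2a_1-\zeta G_1a_2}^2+\abs{u_3-G_1a_2-\zeta G_2a_1}^2\,d\zeta .
\end{multline*}
This is strictly convex in those coordinates, so (L) holds. Since $\int_0^1(1+\zeta)\,d\zeta\big/\int_0^1(1+\zeta)^2d\zeta=9/14$, the minimizer is
\begin{gather*}
G_3=\tfrac14p_3\Id,\qquad G_0=Du-\tfrac18p_3Z,\qquad G_2a_1=G_1a_2=\tfrac9{14}u_3,\\
\varsigma_1=\tfrac{12}7\kappa_1\cdot u_3-\tfrac23p_2,\qquad\varsigma_2=\tfrac{12}7\kappa_2\cdot u_3-\tfrac23p_1 .
\end{gather*}
The scalar problem gives in the same way $G^p_0=Dp$, $G^p_2=\frac9{14}p_3\kappa_1$, $G^p_1=\frac9{14}p_3\kappa_2$ and $G^p_3=0$. Per unit area, the vertex contributes the following to $a_\Dc(u,p;v)$, $(\tr G,r)$ and $c_\Dc(p,r)$:
\begin{equation}\label{local}
\begin{aligned}
a_s&=\bigl(\C(Du-\tfrac18p_3Z)-p_0\Id\bigr):Dv+(\varsigma_1\kappa_1+\varsigma_2\kappa_2)\cdot v_3,\\
b_s&=r_0\tr Du+\tfrac37(r_2\kappa_1+r_1\kappa_2)\cdot u_3+\tfrac13(p_1r_1+p_2r_2)+\tfrac12p_3r_3,\\
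c_s&=Dp\cdot Dr+\tfrac9{14}(\abs{\kappa_1}^2+\abs{\kappa_2}^2)p_3r_3 .
\end{aligned}
\end{equation}
For $r=p$, the form $c_s$ is definite modulo constants, and so is $b_s$ when $u=0$. For $p=0$ and $v=u$, the form $a_s$ controls $\sym Du$ and $u_3$, and hence all local strains and jumps. Conditions A, B and C therefore hold at every interior vertex, for every $\varepsilon$. Here Condition C is read with the sign in which it is used in \cite[(5.5)]{nor16}.

\subsection{Instability for small time-steps}\label{sec6.2}

\begin{theo}\label{th3}
There are $\varepsilon>0$ and $\vartheta>0$ with the following property. For any closure, all small $h$ and all $\tau\in[0,\vartheta h^2]$, the MPSA/MPFA scheme of Section~\ref{sec6.1} has a solution $(u_h,p_h)$, for suitable data, with
\[
\norm{f_u}_0+\norm{f_p}_0\lesssim h,\qquad\norm{p_h}_0\gtrsim1 .
\]
The scheme is thus not robust on any family with $h\to0$ and $\tau\le\vartheta h^2$. There is a closure for which all hypotheses of Theorem~\ref{th2}(b) hold.
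\end{theo}

\begin{proof}
For $\xi\in\mathbb R^2\setminus\{0\}$ put
\[
t_i=\xi\cdot a_i,\qquad\theta_i=\arctan t_i,\qquad m=t_1t_2,\qquad y=m(t_2\kappa_1+t_1\kappa_2).
\]
For the cell with center $\ell(j_1a_1+j_2a_2)$ let $e_K=\exp(\ii\theta\cdot j)$. Consider the wave $p=e$, $u=-\ii\ell We$, with $W\in\mathbb R^2$. After scaling to $\ell=1$ and removing a common nonzero factor, its components at a vertex are
\[
p_0=1,\quad p_1=\ii t_1,\quad p_2=\ii t_2,\quad p_3=-m,\quad Du=W\otimes\xi,\quad u_3=\ii mW .
\]
By translation invariance, the wave solves the homogeneous interior equations if and only if the local forms vanish when tested with conjugate waves. By \eqref{local}, the momentum equation becomes
\begin{gather*}
\mathsf MW=\xi+\tfrac23y-\tfrac18m(Z+Z^T)\xi,\\
\mathsf M=\abs\xi^2\Id+2\xi\otimes\xi+\tfrac{12}7m^2(\kappa_1\otimes\kappa_1+\kappa_2\otimes\kappa_2).
\end{gather*}
The matrix $\mathsf M$ is positive definite, so this defines $W=W(\xi)$. The mass equation becomes $S(\xi)+\tau\ell^{-2}H(\xi)=0$, where
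\[
S(\xi)=(\xi+\tfrac37y)\cdot W+\tfrac13(t_1^2+t_2^2)+\tfrac12m^2,\qquad
H(\xi)=\abs\xi^2+\tfrac9{14}(\abs{\kappa_1}^2+\abs{\kappa_2}^2)m^2 .
\]
For fixed $\varepsilon$ we have $S(\xi)\to1/3$ as $\xi\to0$, which is the value for the continuous problem.

Now take $\xi^*=2\sqrt\varepsilon\,(1,-1)$ and let $\varepsilon\to0$. Then $m=4\varepsilon(2-\varepsilon)$ and $y=O(\varepsilon^{3/2})$, while
\[
(Z+Z^T)\xi^*=(3/\varepsilon-\varepsilon)\xi^*+8\sqrt\varepsilon\,(1,1).
\]
Hence $\mathsf MW=-2\xi^*+O(\varepsilon^{3/2})$. Also $\mathsf M=\abs{\xi^*}^2\Id+2\xi^*\otimes\xi^*+O(\varepsilon^2)$. It follows that $S(\xi^*)\to-2/3$. Fix $\varepsilon$ with $S(\xi^*)<0$, and then $\vartheta$ so small that $S(\xi^*)+\vartheta h^2\ell^{-2}H(\xi^*)<0$. For every $\tau\le\vartheta h^2$, the intermediate value theorem gives a solution $\xi=s\xi^*$ of the mass equation. Here $s_0\le s\le1$, with $s_0>0$ independent of $h$ and $\tau$.

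It remains to localize this wave. Fix a nonzero $\chi\in C_c^\infty(\Omega)$ and put
\[
p_K=\chi(x_K)e_K,\qquad u_K=\bigl(-\ii\ell W\chi(x_K)+\ell^2w(x_K)\bigr)e_K,
\]
with $w\in C_c^\infty(\Omega)$ chosen below. For small $h$ the closure plays no role. The scheme then reads
\[
f_u=\ell^{-2}L_{11}u+\ell^{-1}L_{12}p,\qquad f_p=\ell^{-1}L_{21}u+L_{22}p,
\]
where the $L_{ij}$ are nine-point operators with bounded constant coefficients. Expand $\chi$ and $w$ by Taylor's formula. The leading terms cancel, because the wave solves the homogeneous equations. What remains is
\[
f_p=O(\ell),\qquad f_u=\bigl(\phi+\widehat L_{11}w+O(\ell)\bigr)e .
\]
Here $\phi$ is a bounded linear function of $\nabla\chi$. The symbol $\widehat L_{11}$ is a multiple of $\mathsf M$, and it is uniformly invertible for $s_0\le s\le1$. The choice $w=-\widehat L_{11}^{-1}\phi$ gives $f_u=O(\ell)$. Since $\norm p_0\gtrsim1$, either the real or the imaginary part of $(u,p)$ is the required solution. The body is not clamped, so the $L^2$ norms of the data dominate their dual norms, and robustness fails.

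For the last claim, use at boundary vertices the closure with zero gradients, two-point tractions $m_\sigma^s[u]_\sigma/h$ and two-point fluxes $-m_\sigma^s[p]_\sigma/h$ on the non-Neumann subfaces. Let $\tilde v$ be the bilinear interpolant of $v$ on the lattice of centers. Its domain is a parallelogram similar to $\Omega$. By \eqref{local}, $a_\Dc(v,0;v)$ controls $\norm{\sym\nabla\tilde v}_0^2$. By the closure it also controls the Dirichlet jumps of $v$, and hence the $L^2$ norm of $\tilde v$ on the side next to $\Gamma_D$. Korn's inequality now gives (S) for the mechanics. For the flow, (S) is immediate from \eqref{local}. Finally, (E) holds because the coefficients are constant.
\end{proof}

By Theorem~\ref{th1} and Remark~\ref{remstencil}, the conforming scheme is robust on the same grids, with the same unknowns and the same stencil.

\subsection{Local conditions}\label{sec6.3}

Two observations explain our choice of hypotheses.

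First, Condition B, as stated in \cite{nor16}, fails under arbitrarily small perturbations of a square grid. Let $d=2$, let $\C$ be constant, and take $u_K=Gx_K$ and $p=0$. At an interior vertex the local solution is $G$, and the local contribution to $a_\Dc(u,0;u)$ is
\[
\C G:GN_s,\qquad N_s=\sum_{\sigma\ni s}m_\sigma^s\,(x_L-x_K)\otimes n_{K,\sigma}.
\]
Condition B requires this to be nonnegative for all $G$. The expression is affine in the skew part $G_{\rm skew}$, so $G_{\rm skew}N_s$ must always be skew. This forces $N_s$ to be a multiple of $\Id$. In the unit square grid, with vertex averages as centers, move the vertex $(1,0)$ to $(1+\delta,0)$. At the origin one finds $N_s=\operatorname{diag}(1+\delta/4,\ 1+\delta/2)$. For this reason Theorem~\ref{th2} is stated under the weaker hypothesis (S).

Second, the larger patches of Lemma~\ref{lemexist} cannot always be avoided. Consider the curve $x_2=\operatorname{dist}(x_1,2\mathbb Z)$. Cut the strip between it and $x_2=-1$ at even $x_1$, and the strip between it and $x_2=2$ at odd $x_1$. The cells are convex pentagons, and all their centers may be placed on the line $x_2=1/2$. The pressure $x_2-1/2$ then vanishes at the center of every cell that touches a face on the curve. For $k=\Id$ its flux through that face is not zero. No flux formula on the MPFA stencil is exact for affine pressures on this mesh.

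\section{Conclusion}\label{sec7}

We have obtained the following for cell-centered discretizations of the Biot equations with one displacement and one pressure per cell.
\begin{itemize}
\item The conforming scheme is locally conservative, robust and convergent on all shape-regular, quasi-uniform polytopal meshes. It needs no coercivity condition, no smallness condition and no lower bound on the time-step or the compressibility.
\item MPSA/MPFA converges for every $\tau>0$ once its local problems and its two uncoupled parts are stable.
\item With a traction boundary and piecewise Lipschitz coefficients, MPSA/MPFA is then robust for $\tau\ge Mh^2$. It can fail to be robust for $\tau\le\vartheta h^2$.
\end{itemize}

Three limitations remain. The second-order estimate is uniform in $\tau$ only to the extent that the regularity constant $C_R$ is, and $C_R$ can grow as $\tau\to0$ because of layers at drained boundaries. The uniform second-order rate observed numerically in \cite[(6.9)]{nor16} is therefore not proved here for either scheme. The error constants of the conforming scheme depend on the shapes of the material subdomains, so they do not cover layers that stay one cell thick under refinement. Finally, none of our estimates is uniform in the limit of an incompressible solid.

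\begin{thebibliography}{99}\small

\bibitem{aav} I.~Aavatsmark, \emph{An introduction to multipoint flux approximations for quadrilateral grids}, Comput. Geosci., 6 (2002).

\bibitem{aeh} L.~Ag\'elas, R.~Eymard, and R.~Herbin, \emph{A nine-point finite volume scheme for the simulation of diffusion in heterogeneous media}, C. R. Math. Acad. Sci. Paris, 347 (2009), pp.~673--676.

\bibitem{agm} L.~Ag\'elas, C.~Guichard, and R.~Masson, \emph{Convergence of finite volume MPFA O type schemes for heterogeneous anisotropic diffusion problems on general meshes}, Int. J. Finite Vol., 7 (2010).

\bibitem{aky} I.~Ambartsumyan, E.~Khattatov, and I.~Yotov, \emph{A coupled multipoint stress--multipoint flux mixed finite element method for the Biot system of poroelasticity}, Comput. Methods Appl. Mech. Engrg., 372 (2020); arXiv:2001.04582.

\bibitem{br} C.~Bernardi and G.~Raugel, \emph{Analysis of some finite elements for the Stokes problem}, Math. Comp., 44 (1985).

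\bibitem{biot} M.~A.~Biot, \emph{General theory of three-dimensional consolidation}, J. Appl. Phys., 12 (1941).

\bibitem{bbd} D.~Boffi, M.~Botti, and D.~A.~Di~Pietro, \emph{A nonconforming high-order method for the Biot problem on general meshes}, SIAM J. Sci. Comput., 38 (2016); arXiv:1506.03722.

\bibitem{dp} D.~A.~Di~Pietro, \emph{On the conservativity of cell-centered Galerkin methods}, C. R. Math. Acad. Sci. Paris, 351 (2013), pp.~155--159.

\bibitem{egh} R.~Eymard, T.~Gallou\"et, and R.~Herbin, \emph{Discretization of heterogeneous and anisotropic diffusion problems on general nonconforming meshes. SUSHI: a scheme using stabilization and hybrid interfaces}, IMA J. Numer. Anal., 30 (2010); arXiv:0801.1430.

\bibitem{hmw} R.~Haller-Dintelmann, H.~Meinlschmidt, and W.~Wollner, \emph{Higher regularity for solutions to elliptic systems in divergence form subject to mixed boundary conditions}, Ann. Mat. Pura Appl., 198 (2019).

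\bibitem{hon} T.~T.~P.~Hoang, T.~H.~Ong, and H.~Nguyen-Xuan, \emph{A staggered finite element cell-centered scheme for nearly incompressible elasticity on general meshes}, arXiv:1406.2073.

\bibitem{ll} P.~Ladev\`eze and D.~Leguillon, \emph{Error estimate procedure in the finite element method and applications}, SIAM J. Numer. Anal., 20 (1983).

\bibitem{lo} C.~Le~Potier and T.~H.~Ong, \emph{A cell-centered scheme for heterogeneous anisotropic diffusion problems on general meshes}, Int. J. Finite Vol., 8 (2012).

\bibitem{nor15} J.~M.~Nordbotten, \emph{Convergence of a cell-centered finite volume discretization for linear elasticity}, SIAM J. Numer. Anal., 53 (2015); arXiv:1503.05040.

\bibitem{nor16} J.~M.~Nordbotten, \emph{Stable cell-centered finite volume discretization for Biot equations}, SIAM J. Numer. Anal., 54 (2016); arXiv:1510.01695. Equation numbers refer to the arXiv version.

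\bibitem{tpsa} J.~M.~Nordbotten and E.~Keilegavlen, \emph{Two-point stress approximation: A simple and robust finite volume method for linearized (poro-)elasticity and Stokes flow}, arXiv:2405.10390.

\bibitem{rod} C.~Rodrigo, X.~Hu, P.~Ohm, J.~H.~Adler, F.~J.~Gaspar, and L.~T.~Zikatanov, \emph{New stabilized discretizations for poroelasticity and the Stokes' equations}, Comput. Methods Appl. Mech. Engrg., 341 (2018).

\bibitem{sch} A.~H.~Schatz, \emph{An observation concerning Ritz--Galerkin methods with indefinite bilinear forms}, Math. Comp., 28 (1974).

\bibitem{vv} P.~A.~Vermeer and A.~Verruijt, \emph{An accuracy condition for consolidation by finite elements}, Int. J. Numer. Anal. Methods Geomech., 5 (1981).

\bibitem{wz} L.~Wei and L.~Zhao, \emph{Parameter-robust preconditioners for a stabilized control-volume discretization of Biot's equations}, arXiv:2611.01922.

\bibitem{yy} I.~Yazici and I.~Yotov, \emph{A multipoint stress--multipoint flux mixed finite element method for the Biot system of poroelasticity on cuboid grids}, preprint, University of Pittsburgh.

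\bibitem{zcp} L.~Zhao, E.~Chung, and E.-J.~Park, \emph{Locking free staggered DG method for the Biot system of poroelasticity on general polygonal meshes}, arXiv:2011.04924.

\end{thebibliography}

\end{document}
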